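\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Convex balls without simple free boundary geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 3$, we construct a conformally flat Riemannian ball with strictly convex boundary in which every orthogonal geodesic chord intersects itself. We also construct a Riemannian $n$-sphere with a point at which no geodesic loop is simple, and a potential well without simple brake orbits.
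\end{abstract}

\maketitle

\section{Introduction}

Min-max methods produce geodesics in great generality, but they rarely tell us whether these geodesics are simple. On surfaces one can use curve shortening, which does not create self-intersections (see \cite{LS}, \cite{Grayson}, \cite{HS}). No substitute is known in dimension at least three, where it is an open question whether every closed Riemannian manifold has a simple closed geodesic (see \cite{AHS} and \cite[\S1]{RadChords}).

We study this question for geodesics with endpoints. An \emph{orthogonal geodesic chord}, or \emph{free boundary geodesic}, is a geodesic segment that runs through the interior of a manifold and meets the boundary orthogonally at both ends. Bos \cite{Bos} proved that a Riemannian $n$-ball with strictly convex boundary has at least $n$ such chords. Two simple ones exist when $n=2$ (see \cite{HS}, \cite{Ko}), and for $n\geq3$ Rademacher \cite{RadChords} found $n$ simple ones when the metric is generic. This leaves the question of whether every convex ball has even one simple chord.

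The answer is negative in every dimension $n\geq 3$. We write $g_0$ for the Euclidean metric and $B_R\subset\R^n$ for the closed ball of radius $R$ about the origin. A curve $c$ on $[a,b]$ has a \emph{self-intersection} if $c(s_1)=c(s_2)$ for some $a<s_1<s_2<b$.

\begin{theorem}\label{thm:chords}
Let $n\geq3$. There is a smooth function $\omega$, supported in $B_{1/2}$, such that $(B_1,e^{2\omega}g_0)$ has exactly $n$ orthogonal geodesic chords up to reparametrization, and each of them has a self-intersection.
\end{theorem}

The boundary in Theorem \ref{thm:chords} is a round sphere with a flat neighborhood, so it is strictly convex. In \S\ref{sec:examples}, we discuss the ways in which the theorem is sharp.

The construction also gives examples on closed manifolds. Every point of a Riemannian sphere is the base point of infinitely many geodesic loops (see \cite{Serre}), and all of them can fail to be simple.

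\begin{theorem}\label{thm:loops}
Let $n\geq3$. There are a smooth Riemannian metric on $S^n$ and a point $p\in S^n$ such that every nonconstant geodesic loop based at $p$ has a self-intersection.
\end{theorem}

A third classical boundary value problem goes back to Seifert \cite{Seifert}. Given a metric and a potential $V$, a \emph{brake orbit} is a nonconstant solution $c:[0,L]\to\R^n$ of $\nabla_{\dot c}\dot c=-\nabla V$ with $\dot c(0)=\dot c(L)=0$. Its energy is $\frac12|\dot c|^2+V(c)$.

\begin{theorem}\label{thm:brake}
Let $n\geq3$. There are a smooth complete metric on $\R^n$ and a smooth potential $V$ such that $1/2$ is a regular value of $V$, the well $\{V\leq 1/2\}$ is a closed ball, and every brake orbit of energy $1/2$ has a self-intersection.
\end{theorem}

Our method does not decide the question for closed geodesics. The spheres in Theorem \ref{thm:loops} do contain simple closed geodesics, which avoid $p$.

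\subsection{Comparison to previous results}
In dimension at least three, the results on simplicity closest to ours concern generic metrics. They begin with Rademacher's theorem for closed geodesics \cite{RadClosed}.

\emph{Chords.}
\begin{itemize}
\item \cite[Theorem 2 and Corollary 2]{RadChords}: for a generic metric, every orthogonal geodesic chord is simple. An open and dense set of strictly convex $n$-balls have $n$ simple chords.
\item Theorem \ref{thm:chords}: for some strictly convex $n$-ball, no chord is simple.
\end{itemize}

\emph{Loops.}
\begin{itemize}
\item \cite[Theorem 1]{RadChords}: given $p$, for a generic metric every geodesic loop at $p$ is simple.
\item Theorem \ref{thm:loops}: for some metric on $S^n$, no geodesic loop at $p$ is simple.
\end{itemize}

Hence genericity is needed in these theorems even to obtain a single simple geodesic. Related genericity results for Lagrangian and Hamiltonian systems appear in \cite{RadMane} and \cite{DdP}. We are not aware of an earlier Riemannian example as in any of our three theorems.

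\begin{remark}
It is easy to make one geodesic intersect itself. The difficulty is to exclude all the others. In dimension at least three a self-intersection is destroyed by a small perturbation, and a large deformation of the metric will usually create new simple geodesics.
\end{remark}

\subsection{Strategy of proof}
We make a large deformation under which all chords stay under exact control.

\emph{Step 1: crossing lines.} Every normal line of a Euclidean convex body of constant width is a double normal. We begin with such a body that has a vertex, and we wrinkle its family of normal lines near the vertex. We obtain two lines of the family that cross, and a path from one line to the other along a wavefront. No second line of the family passes through any point of this path.

\emph{Step 2: steering.} In a region covered only once by the family, we are free to change the metric as long as the wavefronts remain equidistant. Normal geodesics then change course, but they remain normal to the wavefronts. We use this freedom to join the two crossing lines into one geodesic. The result is a ball in which every normal geodesic is an orthogonal chord, and some of these chords are not simple.

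\emph{Step 3: perturbation.} After a small conformal change, the surviving chords correspond to the critical points of a function on $\R P^{n-1}$. We put all of the critical points at chords that are not simple.

\emph{Step 4: loops and brake orbits.} We attach a long round cylinder to the ball. A geodesic that leaves the ball obliquely winds around the cylinder, turns back, and crosses itself. This disposes of the long loops, which pass through the ball many times.

\subsection{Organization of the paper}
Section \ref{sec:examples} lists situations in which simple geodesics do exist. In \S\ref{sec:setup}, we describe the families of lines and the changes of metric that we use. Steps 1 and 2 occupy \S\ref{sec:lines} and \S\ref{sec:steering}. We prove Theorem \ref{thm:chords} in \S\ref{sec:perturbation}, and Theorems \ref{thm:loops} and \ref{thm:brake} in \S\ref{sec:loops}.

\section{Examples}\label{sec:examples}

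\subsection{Disks}
A Riemannian disk with strictly convex boundary has two simple orthogonal geodesic chords by \cite[Theorem 4.2]{HS} or \cite{Ko}. Thus the range of dimensions in Theorem \ref{thm:chords} is optimal. By \cite{Bos}, the number of chords in the theorem is also the least possible.

\subsection{Nearly flat balls}
If a metric on $B_1$ is sufficiently close to $g_0$ in $C^2$, then its geodesics are close in $C^1$ to line segments, and so they are simple. Thus the function $\omega$ in Theorem \ref{thm:chords} cannot be small in $C^2$.

\subsection{Manifolds that are not simply connected}
On such a closed manifold, a shortest noncontractible loop at any point is a simple geodesic loop. Thus Theorem \ref{thm:loops} requires a restriction on the topology.

\section{Setup}\label{sec:setup}
Fix $n\geq3$, and let $S$ be the unit sphere of $\R^n$. We write points of $\R^n$ as $x=(x',x_n)$ with $x'\in\R^{n-1}$.

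\subsection{Balls of constant width}
By a \emph{ball of constant width}, we mean a smooth metric $g$ on $B_R$, with $R>1$, that is Euclidean on $\{|x|\geq R-1\}$, together with a smooth family of unit speed geodesics $\gamma_v:[-R,R]\to B_R$, $v\in S$, such that
\begin{itemize}
\item[(W1)] $\gamma_{-v}(s)=\gamma_v(-s)$,
\item[(W2)] $\gamma_v(s)=s\,\Theta(v)$ for $R-1\leq s\leq R$, where $\Theta$ is a diffeomorphism of $S$,
\item[(W3)] $|\gamma_v(s)|<R-1$ for $|s|<R-1$.
\end{itemize}
Every geodesic that enters such a ball orthogonally is one of the $\gamma_v$, so it is an orthogonal geodesic chord of length $2R$.

\subsection{Families of lines}
Let $h$ be a smooth function on $\R^n\setminus\{0\}$ with $h(sx)=sh(x)$ for all real $s\neq0$. Then $\nabla h(sx)=\nabla h(x)$. We define
\[
P:S\times\R\to\R^n,\qquad P(v,t):=\nabla h(v)+tv,
\]
and we let $\ell_v$ be the line $P(\{v\}\times\R)$. The map $P$ is proper, and it is invariant under the involution $\iota(v,t):=(-v,-t)$.

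We call a parameter $(v,t)$ with $t>0$ \emph{single} if $dP$ is invertible there and the only preimages of $P(v,t)$ are $(v,t)$ and $\iota(v,t)$. Let $\cR$ be the set of single parameters.

\begin{lemma}\label{lem:single}
The set $\cR$ is open, and $P$ maps it diffeomorphically onto an open subset of $\R^n$. In these coordinates, $\partial_t$ is the Euclidean gradient of $t$ and has length one.
\end{lemma}

\begin{proof}
Let $(v,t)\in\cR$. Then $P$ is a diffeomorphism on a neighborhood of $(v,t)$ and on the image of this neighborhood under $\iota$. Since $P$ is proper, points near $P(v,t)$ have no preimages outside these two sets. Hence $\cR$ is open, and $P|_{\cR}$ is an injective local diffeomorphism. Finally, $\partial_tP=v$, while $D^2h(v)v=0$ shows that $v$ is orthogonal to the derivatives of $P$ along $S$.
\end{proof}

From now on we identify $\cR$ with its image.

\subsection{Changing the metric}
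Let $g$ be a smooth metric on $\R^n$ and $u$ a smooth function on $S\times(0,\infty)$. We call the pair $(g,u)$ \emph{admissible} if
\begin{itemize}
\item there is a closed set $A\subset S\times[1,\infty)$, contained in $\cR$, such that $u=t$ outside $A$ and $g=g_0$ outside $P(A)$,
\item $|du|_g=1$ on $\cR$,
\item $u=|P|$ when $t$ is large, and $g=g_0$ outside a compact set.
\end{itemize}
Given such a pair, we extend $u$ smoothly to $S\times\R$ so that $u\circ\iota=-u$. Let $Z$ be the vector field that equals $\nabla^gu$ on $\cR\cup\iota\cR$, computed in the local coordinates given by $P$, and equals $\partial_t$ outside $A\cup\iota A$. The two definitions agree on the overlap by Lemma \ref{lem:single}. We have $Zu=1$ and $\iota_*Z=-Z$. Since $u$ is proper, $Z$ has a complete flow $\Phi_s$.

\begin{lemma}\label{lem:eikonal}
If $(g,u)$ is admissible and $R$ is large, then $g$ and the curves
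\[
\gamma_v(s):=P(\Phi_s(v,0))
\]
form a ball of constant width on $B_R$.
\end{lemma}

\begin{proof}
An integral curve of a gradient field of length one is a unit speed geodesic. This applies to $\gamma_v$ while the orbit is in $\cR\cup\iota\cR$. Now suppose that the orbit is outside $A\cup\iota A$. As the parameters in $A$ are single, $\gamma_v$ is then outside the closed set $P(A)$. Locally the metric is Euclidean and $\gamma_v$ is a line with unit speed. Hence $\gamma_v$ is a geodesic, and (W1) follows from $\iota_*Z=-Z$.

The flow identifies $u^{-1}(0)\times\R$ with $S\times\R$. Therefore $u^{-1}(0)$ is connected, and it equals its component $S\times\{0\}$. For large $R$, the set $\{u\geq R-1\}$ consists of single parameters at which $u=|P|$ and $g=g_0$, so the curves are radial there. The map $v\mapsto\gamma_v(R)/R$ is an injective local diffeomorphism of $S$, hence a diffeomorphism. This gives (W2). It also shows that each $x$ with $|x|\geq R-1$ is the image of a single parameter with $u=|x|$, which gives (W3).
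\end{proof}

\section{Crossing Lines}\label{sec:lines}
This section produces the family of lines for Step 1.

\begin{proposition}\label{prop:lines}
There are a function $h$ as in \S\ref{sec:setup}, a connected open set $\cO\subset S$, directions $v_0,v_1\in S$ with $v_1\neq\pm v_0$, a point $f\in\R^n$, and numbers $1<t_*<t_0<t_f<2$ and $t_*<t_1<2$ such that
\begin{enumerate}
\item $\cO\times\{t_*\}\subset\cR$ and $S\times[3,\infty)\subset\cR$,
\item $-v_0\in\cO$, $v_1\in\cO$, and $v_0\notin\overline{\cO}$,
\item $P(v,t)=f+(t-t_f)v$ for $v$ near $v_0$, and $P(v,t)=(t-1)v$ for $v$ near $v_1$,
\item $P(v_0,t_0)=P(v_1,t_1)$.
\end{enumerate}
\end{proposition}

\subsection{A body with a vertex}
Rotate a Reuleaux triangle of width $2$ about an axis of symmetry to obtain a convex body in $\R^n$. Place it so that its vertex on the axis is the origin and it lies below that vertex on the $x_n$-axis. Its support function vanishes near $e_n$. Now average the support function over rotations about the origin, using a smooth probability density on $SO(n)$ supported near the identity. (For support functions and their regularization, see \cite{Schneider}.)

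We obtain a convex body $K$ whose support function $k$ is smooth on $\R^n\setminus\{0\}$, satisfies $k(x)+k(-x)=2|x|$, and vanishes on
\[
U:=\{v\in S: v_n>0,\ |v'|<\sigma\}
\]
for some $0<\sigma<1/2$. The function $h_0(x):=k(x)-|x|$ is odd, and it defines the map
\[
P_0(v,t):=\nabla h_0(v)+tv=\nabla k(v)+(t-1)v.
\]
Here $\nabla k(v)$ is the point of $K$ with outer normal $v$. We have the following properties.
\begin{itemize}
\item $P_0$ is a diffeomorphism from $S\times(1,\infty)$ onto $\R^n\setminus K$, and $\dist(P_0(v,t),K)=t-1$ there. Indeed, the nearest point projection shows that it is bijective, and $D^2k\geq0$.
\item $P_0(S\times[-1,1])\subset K$, since $P_0(v,1)=\nabla k(v)$ and $P_0(v,-1)=\nabla k(-v)$.
\item $P_0(v,t)=(t-1)v$ for $v\in U$. In particular, for $v\in U$ the point $sv$ lies outside $K$ exactly when $s>0$ or $s<-2$.
\end{itemize}

\subsection{The wrinkle}
The gradient of a compactly supported function can be made to follow any path. This is well known from the study of gradient ranges of bump functions (see \cite{BFKL}, \cite{Gaspari}), and we include the argument for the case we need.

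\begin{lemma}\label{lem:bump}
Let $D\subset\R^{n-1}$ be an open set containing a path from $0$ to $b$, and let $\delta>0$. There is a smooth function $W$ with compact support in $\{|\zeta|<\delta\}$ such that $\nabla W$ takes values in $D$ and equals $b$ on some open ball in $\{|\zeta|<\delta\}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. Choose $M$ so that $|\nabla(\chi(\zeta)\,d\cdot\zeta)|\leq M|d|$ for all $d$. Suppose that $W$ has the required properties for a value $b_1$, with $\nabla W=b_1$ on the ball of radius $\rho$ about $\zeta_0$. If $M|d|<\dist(b_1,\R^{n-1}\setminus D)$, then
\[
W(\zeta)+\chi\big((\zeta-\zeta_0)/\rho\big)\,d\cdot(\zeta-\zeta_0)
\]
has the required properties for $b_1+d$. Starting from $W=0$, we reach $b$ in finitely many steps along the path.
\end{proof}

We apply the lemma with $b=2e_1$ and
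\[
D:=\{y\in\R^{n-1}:|y|<3,\ \dist(y,\alpha)>1/2\},\qquad \alpha:=\{e_1+se_2:s\geq0\}.
\]
The polygonal path through $0$, $-e_2$, $2e_1-e_2$, $2e_1$ lies in $D$ (see Figure \ref{fig:slit}). This is the essential use of the assumption $n\geq3$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.75]
\begin{scope}
\clip (0,0) circle (3);
\fill[gray!20!white] (0,0) circle (3);
\fill[white] (0.5,0) rectangle (1.5,3.1);
\fill[white] (1,0) circle (0.5);
\end{scope}
\draw[thick,->] (1,0) -- (1,3.8) node[right] {$\alpha$};
\draw[dashed] (0,0) -- (0,-1) -- (2,-1) -- (2,0);
\filldraw (0,0) circle (0.06) node[left] {$0$};
\filldraw (1,0) circle (0.06) node[below] {$e_1$};
\filldraw (2,0) circle (0.06) node[above] {$\ 2e_1$};
\draw (-1.6,1.2) node {$D$};
\end{tikzpicture}
\caption{The horizontal offsets of the wrinkled lines lie in $\eps D$. The crossing takes place over $2\eps e_1$, and the steering escapes along $\eps\alpha$.}
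\label{fig:slit}
\end{figure}

Set $r:=10/\sigma$, so that $r>20$. We will choose $\delta$ small depending on $r$, and then $\eps$ small depending on all earlier choices. In particular, we require $(r+4)\delta<1/4$.

Let $W$ be given by Lemma \ref{lem:bump}, so that $W(\zeta)=b\cdot\zeta+b_n$ near some point $\zeta_0$, for a constant $b_n$. Let $v_0$ be the unit vector in the direction of $(\zeta_0,1)$. The function $Q(\zeta):=|(\zeta,1)|-v_0\cdot(\zeta,1)$ vanishes at $\zeta_0$ together with its gradient. We subtract $4r\chi((\zeta-\zeta_0)/\rho)Q(\zeta)$ from $W$. This changes $\nabla W$ by $O(\rho)$, so for small $\rho$ the gradient still takes values in $D$, and the support is still in $\{|\zeta|<\delta\}$.

Define $w(x):=x_nW(x'/x_n)$, extended by zero to $\{x_n=0\}\setminus\{0\}$. This function is smooth, and it vanishes outside the closed double cone $\R C$, where
\[
C:=\{v\in S:v_n>0,\ |v'|\leq\delta v_n\}\subset U.
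\]
With $\zeta=x'/x_n$, we have $\nabla w=(\nabla W,\,W-\zeta\cdot\nabla W)$. Since $|\nabla W|<3$ and $|W|\leq3\delta$, it follows that
\begin{equation}\label{eqn:gradient}
(\nabla w)'\in D,\qquad |(\nabla w)_n|\leq6\delta,\qquad |\nabla w|\leq4.
\end{equation}
For $v\in S$ near $v_0$, we have
\begin{equation}\label{eqn:focus}
\nabla w(v)=(b,b_n)+4r(v_0-v).
\end{equation}
In particular, $|b_n|\leq 6\delta$. We set
\[
h:=h_0+\eps w,\qquad t_*:=1+r\eps,\qquad t_0:=1+2r\eps,\qquad t_f:=1+4r\eps.
\]

\subsection{Single parameters}
Let $\cO:=\cO_1\cup\cO_2$, where
\[
\cO_1:=S\setminus\{v\in U:r|v'|\leq4\},\qquad \cO_2:=\{v\in U:\dist(rv',\alpha)<1/4\}.
\]
The set $\cO_1$ is the complement of a closed cap, and $\cO_2$ is convex in the coordinate $v'$. They meet at the point of $U$ with $rv'=e_1+5e_2$. Hence $\cO$ is open and connected. Moreover, $C\cap\cO=\varnothing$ and $-C\subset\cO$.

\begin{lemma}\label{lem:path}
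If $\eps$ is small, then $\cO\times\{t_*\}\subset\cR$ and $S\times[3,\infty)\subset\cR$.
\end{lemma}

\begin{proof}
Let $G(x):=x+\eps\nabla w(x)$ for $x\neq0$. We first observe that
\[
P=G\circ P_0\quad\text{on }\{|t|>1\}.
\]
If $v\in\pm U$, this holds because $P_0(v,t)$ is a nonzero multiple of $v$. If $v\notin\pm U$, then $P_0(v,t)\notin\R U$, because $\R U\setminus K$ is already covered by the directions in $\pm U$. In that case both sides equal $P_0(v,t)$.

Let $(v,t)$ be one of the parameters in the statement, and put $x:=P_0(v,t)$. Then $\dist(x,K)\geq r\eps>8\eps$. Suppose that $P(\tilde v,\tilde t)=P(v,t)$, and put $z:=P_0(\tilde v,\tilde t)$. Since $|P-P_0|\leq4\eps$, we have $|z-x|\leq8\eps$. Hence $z\notin K$, so $|\tilde t|>1$ and $G(z)=G(x)$. It suffices to prove that $z=x$ and that $dG(x)$ is invertible.

The map $\nabla w$ is Lipschitz on $\{|x|\geq1\}$, so for small $\eps$ the map $G$ is injective there and has invertible differential. This settles the case where $|x|\geq2$ or $|z|\geq2$, which includes $t\geq3$ because $0\in K$.

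Assume now that $v\in\cO$, $t=t_*$, and $|x|,|z|<2$. The points of $\R C\setminus K$ of norm less than $2$ are positive multiples of elements of $C$. Since $v\notin C$, the point $x$ is not one of them, and so $G$ is the identity near $x$. If also $z\notin\R C$, then $z=x$.

Otherwise $z=\eps s\hat v$ with $\hat v\in C$ and $s>0$, and
\[
x=G(z)=\eps\big(s\hat v+\nabla w(\hat v)\big).
\]
Comparing the distances of $x$ and $z$ from $K$ gives $|s-r|\leq4$. By (\ref{eqn:gradient}), the point $x'/\eps$ lies within $(r+4)\delta<1/4$ of $D$, and $x_n\geq r\eps/2$. Thus $|x'|/|x|<7/r<\sigma$, so $x/|x|\in U$. It follows that $v=x/|x|$ and $x=r\eps v$. But then $rv'=x'/\eps$ has norm less than $4$ and distance more than $1/4$ from $\alpha$. This contradicts $v\in\cO$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lines}}
Part (1) is Lemma \ref{lem:path}. By (\ref{eqn:focus}), for $v$ near $v_0$ we have $P(v,t)=f+(t-t_f)v$, where $f:=\eps((b,b_n)+4rv_0)$. Let
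\[
q:=P(v_0,t_0)=\eps\big((b,b_n)+2rv_0\big),\qquad v_1:=q/|q|,\qquad t_1:=1+|q|.
\]
As $\delta\to0$, we have $q/\eps\to2(e_1+re_n)$ and $rv_1'\to re_1/\sqrt{1+r^2}$. For small $\delta$, we therefore have $t_1>t_*$ and $v_1\in\cO_2\subset U\setminus C$. Hence $v_1\neq\pm v_0$, and $P(v,t)=(t-1)v$ for $v$ near $v_1$. This proves (3) and (4). Part (2) follows because $v_0$ lies in the interior of $C$. Finally, $t_f$ and $t_1$ are less than $2$ when $\eps$ is small. \qed

\section{Steering}\label{sec:steering}
We fix the data of Proposition \ref{prop:lines} and construct two balls of constant width.

\subsection{Pairing the lines}

\begin{lemma}\label{lem:pairing}
There are an open ball $U_0\subset S$ about $v_0$, smooth functions $\tau_0,\tau_1$ on $U_0$ with $\tau_i(v_0)=t_i$, and a compactly supported isotopy of $\cO$ from the identity to a diffeomorphism $\Psi$, such that $\overline U_0\cap\cO=\varnothing$, $-\overline U_0\subset\cO$, $\Psi(-v_0)=v_1$, and
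\begin{equation}\label{eqn:pairing}
P(v,\tau_0(v))=P(\Psi(-v),\tau_1(v))\quad\text{for all }v\in U_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be a hyperplane through $q=P(v_0,t_0)$ whose normal $\nu$ is orthogonal to neither $v_0$ nor $v_1$. For $v$ near $v_0$, the line $\ell_v$ meets $\Pi$ in one point $\pi(v)=P(v,\tau_0(v))$. Put $\kappa(v):=\pi(v)/|\pi(v)|$ and $\tau_1(v):=1+|\pi(v)|$. By Proposition \ref{prop:lines}(3), we have $\pi(v)=P(\kappa(v),\tau_1(v))$.

The differential of $\kappa$ at $v_0$ is $(t_0-t_f)/|q|$ times the composition of two projections: from $v_0^\perp$ to $\nu^\perp$ along $v_0$, and from $\nu^\perp$ to $v_1^\perp$ along $v_1$. It is invertible, and the sign of its determinant is a fixed multiple of the sign of $(\nu\cdot v_0)(\nu\cdot v_1)$. Since $v_1\neq\pm v_0$, both signs occur. We choose $\nu$ so that $-v\mapsto\kappa(v)$ preserves orientation.

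For small $U_0$, this map and the inclusion are two orientation preserving embeddings of the closed ball $-\overline U_0$ into the connected manifold $\cO$. By the disk theorem \cite[Chapter 8, Theorem 3.1]{Hirsch}, a compactly supported isotopy carries one to the other.
\end{proof}

Let $\cO'\subset\cO$ be a compact neighborhood of the union of $-\overline U_0$ and the support of the isotopy. Since $\cR$ is open, there is an open interval $I$ containing $t_*$ such that
\[
\cO'\times\overline I\subset\cR,\qquad \overline I\subset(1,\min\{t_0,t_1\}).
\]
After shrinking $U_0$, we may assume that $\sup I<\tau_0,\tau_1<2$.

We parametrize the isotopy as $\psi_t$, $t\in\R$, so that it starts at the identity, ends at $\Psi$, and moves only during a compact subinterval of $I$. Let $Y$ be its generating vector field, and set
\[
X:=\partial_t+Y.
\]
The field $Y$ has compact support in the interior of $\cO'\times I$, and the curves $t\mapsto(\psi_t(v),t)$ are the orbits of $X$.

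\subsection{Rounding at infinity}
Both of our admissible pairs have the same form on $S\times[3,\infty)\subset\cR$. Let $\eta$ be a smooth function that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For a large $T>3$, we set
\begin{equation}\label{eqn:rounding}
u:=t+\eta(t/T)\,(|P|-t),\qquad g:=|\nabla u|^2g_0,
\end{equation}
where the gradient is Euclidean. Since $|P|=t+O(1)$ and $\partial_t|P|=1+O(1/t)$, we have $\partial_tu=1+O(1/T)>0$. Thus $g$ is a metric, $|du|_g=1$, and $g=g_0$ for $t\leq T$ and for $t\geq2T$.

The only other modification will be made in a compact subset of $\cO'\times I$. Suppose that $v\in U_0$, and that $Z=X$ along the curve $t\mapsto(\psi_t(-v),t)$, $0\leq t\leq 3$. As $v\notin\cO$, the geodesic of Lemma \ref{lem:eikonal} then satisfies
\begin{equation}\label{eqn:chord}
\gamma_v(s)=P(v,s),\qquad \gamma_v(-s)=P(\psi_s(-v),s)\qquad\text{for }0\leq s\leq3.
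\end{equation}
By (\ref{eqn:pairing}), it has the self-intersection
\begin{equation}\label{eqn:crossing}
\gamma_v(-\tau_1(v))=\gamma_v(\tau_0(v)).
\end{equation}

\subsection{Steering finitely many chords}
A conformal change is enough to steer finitely many chords.

\begin{proposition}\label{prop:conformal}
There is a ball of constant width whose metric is conformal to $g_0$, and there are $a_1,\dots,a_n\in S$ with $a_i\neq\pm a_j$ for $i\neq j$, such that each $\gamma_{a_j}$ has a self-intersection.
\end{proposition}

\begin{proof}
Choose distinct points $a_1,\dots,a_n\in U_0$. The curves $\Gamma_j:=\{(\psi_t(-a_j),t):t\in I\}$ are disjoint and lie in the interior of $\cO'\times I$. Near $\Gamma_j$ we use coordinates $(y,t)$, where $v=\psi_t(y)$ and $y$ is a coordinate on $S$ centered at $-a_j$. Then $X=\partial_t$ and $\Gamma_j=\{y=0\}$. Along $\Gamma_j$, we can write
\[
\frac{g_0(X,\cdot)}{g_0(X,X)}=dt+\xi_j(t)\cdot dy.
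\]
By Lemma \ref{lem:single}, $\xi_j$ vanishes wherever $Y$ does, so it has compact support in $I$. With $\chi$ as in the proof of Lemma \ref{lem:bump}, we set
\[
u:=t+\chi(y/\rho)\,\xi_j(t)\cdot y
\]
near each $\Gamma_j$, and $u:=t$ on the rest of $\{0<t\leq3\}$. For small $\rho$, we have $Xu=1+O(\rho)>0$. Hence $g:=|\nabla u|^2g_0$ on $\cO'\times I$, together with (\ref{eqn:rounding}), defines an admissible pair. Along $\Gamma_j$ we have $\nabla u=X/g_0(X,X)$, and therefore $Z=X$. The proposition follows from Lemma \ref{lem:eikonal} and (\ref{eqn:crossing}).
\end{proof}

\subsection{Steering an open set of chords}
For loops and brake orbits we need more, and we no longer keep the conformal class fixed.

\begin{proposition}\label{prop:open}
There are a ball of constant width, an open ball $U_0\subset S$ disjoint from $-U_0$, an open interval $J$, a number $t_f$ with $0<\inf J<\sup J<t_f<R-1$, and a point $f$, such that
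\begin{enumerate}
\item for $v\in U_0$, the restriction of $\gamma_v$ to $[-R,\inf J]$ has a self-intersection,
\item for $v\in U_0$, we have $\gamma_v(t_f)=f$,
\item the map $(v,s)\mapsto\gamma_v(s)$ is a diffeomorphism from $U_0\times J$ onto an open set $N$, and for $v\in U_0$ we have $\gamma_v(s)\in N$ only if $s\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u=t$ on $\{0<t\leq3\}$. On $\cO'\times I$, let $g$ agree with $g_0$ on the level sets of $t$, and declare $X$ to be a unit vector orthogonal to them. Then $\nabla^gt=X$, and $g=g_0$ wherever $Y=0$. Together with (\ref{eqn:rounding}), this defines an admissible pair. Now (\ref{eqn:chord}) and (\ref{eqn:crossing}) hold for all $v\in U_0$. Part (2) follows from Proposition \ref{prop:lines}(3).

Fix $s_*\in(t_0,t_f)$. We claim that $\gamma_{v_0}$ passes through $x_*:=P(v_0,s_*)$ only at time $s_*$. There are three ranges of times to check.
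\begin{itemize}
\item For $-\inf I\leq s\leq3$, we have $\gamma_{v_0}(s)=P(v_0,s)$, which is injective in $s$.
\item For $-3\leq s\leq-\sup I$, the curve lies on $\ell_{v_1}$. This line meets $\ell_{v_0}$ only at $P(v_0,t_0)\neq x_*$.
\item At all other times, the curve is at the image of a single parameter with $t\in I$ or $t\geq3$. Such a point has no preimage with $t=s_*$.
\end{itemize}
This proves the claim. Near $(v_0,s_*)$, the map $\gamma_v(s)=f+(s-t_f)v$ is a system of polar coordinates about $f$. By the claim and compactness, (3) holds once we shrink $U_0$ and take $J$ to be a short interval about $s_*$. Since $\tau_0(v_0)=t_0<s_*$, we can also arrange that $\tau_0<\inf J$ on $U_0$. Then (1) follows from (\ref{eqn:crossing}).
\end{proof}

\section{Perturbation Argument}\label{sec:perturbation}
We break the degeneracy by the usual first order reduction for a manifold of critical points (compare \cite{Weinstein}). Consider a ball of constant width and a smooth function $\varphi$ with compact support in its interior. Put
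\[
g_\lambda:=e^{2\lambda\varphi}g,\qquad \mathcal F\varphi(v):=\int_{-R}^R\varphi(\gamma_v(s))\,ds.
\]
The function $\mathcal F\varphi$ is even by (W1). Let $\gamma_v^\lambda$ be the geodesic of $g_\lambda$ that has the same position and velocity as $\gamma_v$ at time $-R$.

\begin{lemma}\label{lem:perturbation}
Suppose that $\mathcal F\varphi$ is a Morse function. For small $\lambda\neq0$, every $\gamma_v^\lambda$ leaves $B_R$ transversally. The set of $v$ for which it leaves orthogonally consists of exactly one point near each critical point of $\mathcal F\varphi$, and these points converge to the critical points as $\lambda\to0$.
\end{lemma}

\begin{proof}
By transversality at $\lambda=0$ and compactness, $\gamma_v^\lambda$ first returns to the boundary transversally, at a point $E_\lambda(v)$ and after a length $L_\lambda(v)$. Both depend smoothly on $(v,\lambda)$. We have $L_0=2R$ and $E_0=R\,\Theta$, so $E_\lambda$ is a diffeomorphism from $S$ to $\partial B_R$ for small $\lambda$.

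Let $e$ be the velocity of $\gamma_v^\lambda$ at $E_\lambda(v)$. Since the geodesics start orthogonally, the first variation of length gives
\[
dL_\lambda(\xi)=\langle e,dE_\lambda(\xi)\rangle\quad\text{for }\xi\in T_vS.
\]
Thus $\gamma_v^\lambda$ leaves orthogonally if and only if $v$ is a critical point of $L_\lambda$.

Next, we differentiate $L_\lambda(v)$ at $\lambda=0$. The variation of the curve contributes nothing, since $\gamma_v$ is an orthogonal geodesic chord. The variation of the metric contributes $\mathcal F\varphi(v)$. Hence $(L_\lambda-2R)/\lambda$ converges smoothly to the Morse function $\mathcal F\varphi$, and the lemma follows.
\end{proof}

We can prescribe $\mathcal F\varphi$ by working near the boundary. Fix a smooth function $\beta$ with compact support in $(R-1,R)$ and integral $1$. For an even function $F\in C^\infty(S)$, we define
\begin{equation}\label{eqn:collar}
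\varphi_F(s\,\Theta(v)):=\tfrac12\beta(s)F(v)\quad\text{for }R-1<s<R,
\end{equation}
and $\varphi_F:=0$ elsewhere. By (W1)--(W3), we have $\mathcal F\varphi_F=F$.

\begin{proof}[Proof of Theorem \ref{thm:chords}]
We use the ball of Proposition \ref{prop:conformal}. The function $\sum_j jx_j^2$ on $S$ descends to a Morse function on $\R P^{n-1}$ with $n$ critical points. A diffeomorphism of $\R P^{n-1}$ moves these points to $[a_1],\dots,[a_n]$. We obtain an even Morse function $F$ on $S$ whose critical points are exactly $\pm a_1,\dots,\pm a_n$. Let $\varphi=\varphi_F$, and fix a small $\lambda\neq0$.

Along $\gamma_{a_j}$, the gradient of $\varphi$ is tangent to the curve, because $dF(\pm a_j)=0$. After reparametrization, $\gamma_{a_j}$ is therefore an orthogonal geodesic chord of $g_\lambda$. It still has its self-intersection. These $n$ chords and their reverses are $2n$ distinct oriented chords, and by Lemma \ref{lem:perturbation} there are no others.

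The metric $g_\lambda$ is conformal to $g_0$, and we extend it by $g_0$ to $B_{2R}$. A line segment in the Euclidean annulus is orthogonal to one of the concentric spheres only if it is radial. Hence the orthogonal geodesic chords of $B_{2R}$ are the radial extensions of those of $B_R$. Rescaling to the unit ball completes the proof.
\end{proof}

\section{Loops and Brake Orbits}\label{sec:loops}
A loop or a brake orbit may pass through the ball many times. We control it by looking only at its first and last passages.

\subsection{The first passage}

\begin{proposition}\label{prop:alternatives}
There are a smooth metric on $B_1$ that is Euclidean near the boundary, a point $f$, and constants $\ell,\mu_0>0$ with the following property. If a unit speed geodesic $c$ enters $B_1$ orthogonally at time $0$, then it first leaves transversally at a time $L>2\ell$, and at least one of the following holds:
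\begin{itemize}
\item[(a)] $c|_{[0,L]}$ has a self-intersection,
\item[(b)] $c(\ell)=f$,
\item[(c)] the component of $\dot c(L)$ tangent to the boundary has length at least $\mu_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the ball of Proposition \ref{prop:open}. Let $U_1$ be an open ball with $\overline U_1\subset U_0$. As in the proof of Theorem \ref{thm:chords}, there is an even Morse function $F$ on $S$ whose critical points all lie in $U_1\cup-U_1$. Choose $\chi_1\in C_c^\infty(U_0)$ equal to $1$ on $U_1$, and $\beta_1\in C_c^\infty(J)$ with integral $1$. We define $\varphi_1$, with compact support in $N$, by
\[
\varphi_1(\gamma_v(s)):=\beta_1(s)\chi_1(v)F(v)\quad\text{for }(v,s)\in U_0\times J.
\]
By Proposition \ref{prop:open}(3), the even function $F_2:=F-\mathcal F\varphi_1$ vanishes on $U_1\cup-U_1$. Set $\varphi:=\varphi_1+\varphi_{F_2}$, so that $\mathcal F\varphi=F$. For $v\in U_1$, the function $\varphi$ vanishes near $\gamma_v(s)$ whenever $s\notin J$.

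Let $\ell:=R-t_f$. Fix $\lambda\neq0$ so small that Lemma \ref{lem:perturbation} applies, that $L_\lambda>2\ell$, and that $\gamma_v^\lambda$ leaves orthogonally only for $v\in U_1\cup-U_1$.
\begin{itemize}
\item If $v\in U_1$, then $\gamma_v^\lambda=\gamma_v$ on $[-R,\inf J]$. Hence (a) holds.
\item If $v\in-U_1$, then $\gamma_v^\lambda=\gamma_v$ on $[-R,-\sup J]$. In particular, $\gamma_v^\lambda(-t_f)=\gamma_{-v}(t_f)=f$, so (b) holds.
\item The remaining $v$ form a compact set on which the exit is never orthogonal. Hence (c) holds for some $\mu_0>0$.
\end{itemize}
It remains only to rescale to the unit ball.
\end{proof}

\subsection{Attaching an end}
Let $\Lambda>4\pi/\mu_0$. We extend the metric of Proposition \ref{prop:alternatives} beyond $\partial B_1$ by
\[
d\rho^2+m(\rho)^2g_S,\qquad\rho\geq1,
\]
where $g_S$ is the round metric. We require that $m(\rho)=\rho$ near $1$, that $m\geq1$ on $[1,2]$, and that $m=2$ on $[2,2+\Lambda]$. We also introduce a smooth potential $V$ that vanishes on $B_1$ and for $\rho\leq2+\Lambda$. Beyond this point there are two constructions.

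\emph{The sphere.} We take $V=0$. We let $m'<0$ on an interval $(2+\Lambda,\rho_1)$, with $m(\rho)=\rho_1-\rho$ near $\rho_1$. Adding a point $p$ at $\rho=\rho_1$ gives a smooth metric on $S^n$.

\emph{The well.} We take $m=2$ on $[2,\infty)$, which gives a complete metric on $\R^n$. We let $V=V(\rho)$ be unbounded, with $V'>0$ on $(2+\Lambda,\infty)$. Then $1/2$ is a regular value of $V$, and $\{V\leq1/2\}$ is a closed ball.

In either case, a \emph{trajectory} is a solution of $\nabla_{\dot c}\dot c=-\nabla V$ with energy $1/2$. Where $V$ vanishes, it is a unit speed geodesic.

\begin{lemma}\label{lem:winding}
Suppose that a trajectory leaves $B_1$ with a tangential velocity of length $\mu\in[\mu_0,1)$. Then it returns to $B_1$ without reaching $p$ or coming to rest, and this excursion has a self-intersection.
\end{lemma}

\begin{proof}
By rotational symmetry, the component of the trajectory in $S$ moves along a great circle. If $\theta$ is the angle along that circle, then
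\[
\dot\theta=\frac{\mu}{m(\rho)^2},\qquad\dot\rho^2=1-V_\mu(\rho),\qquad V_\mu:=2V+\frac{\mu^2}{m^2}.
\]
We have $V_\mu<1$ on $[1,2+\Lambda]$. In both constructions, $V_\mu$ is unbounded and has positive derivative beyond $2+\Lambda$. Thus $\rho$ increases until a time $s_0$ at which $V_\mu=1$, and then it decreases to $1$, with $\rho(s_0+s)=\rho(s_0-s)$. The trajectory does not reach $p$, and $\dot\theta$ never vanishes.

The trajectory crosses the cylinder $\{2\leq\rho\leq2+\Lambda\}$ twice. Each crossing takes time at least $\Lambda$, during which $\dot\theta=\mu/4$. The total change of $\theta$ is therefore at least $\Lambda\mu_0/2>2\pi$. By continuity, there is an $s>0$ with $\theta(s_0+s)-\theta(s_0-s)=2\pi$. The trajectory occupies the same point at the times $s_0\pm s$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:loops} and \ref{thm:brake}}
Let $c:[0,L]\to S^n$ be a unit speed geodesic loop at $p$ in the sphere, or let $c:[0,L]\to\R^n$ be a brake orbit of energy $1/2$ in the well. In both cases $c$ starts radially. It enters $B_1$ orthogonally, with unit speed, at a time $d$ that depends only on the end. The same is true of the reversed curve $\bar c(s):=c(L-s)$.

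We apply Proposition \ref{prop:alternatives} to the first passages of $c$ and $\bar c$ through $B_1$. If one of them satisfies (a), then $c$ has a self-intersection. If one of them satisfies (c), then Lemma \ref{lem:winding} gives a self-intersection before the curve can reach its endpoint.

Otherwise both passages satisfy (b), so that
\[
c(d+\ell)=f=c(L-d-\ell).
\]
The curve spends its first $d$ and last $d$ units of time in the end, and between them it spends more than $2\ell$ in the ball. Hence $d+\ell<L-d-\ell$, and $c$ has a self-intersection at $f$. \qed

\begin{remark}
Suppose that we attach the spherical end to the ball of Proposition \ref{prop:open}, rescaled to unit radius, and omit the perturbation. Then all geodesics from $p$ first return to $p$ after the same length, and a nonempty open set of these loops have self-intersections.
\end{remark}

\end{document}
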